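\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\lat}{\mathcal{L}}
\newcommand{\supp}{\mathsf{supp}}

\title[Idempotents for Left Regular Bands of Groups]{Idempotents for Left Regular Bands of Groups:\\ a proof from primitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bastidas, Brauner and Saliola, and independently Steinberg, showed that a complete system of primitive orthogonal idempotents for the algebra of a left regular band of groups can be assembled from such systems for its band of idempotents and its maximal subgroups. We give a short, self-contained proof over an arbitrary field. It rests on one observation: if $e$ is a primitive idempotent of the band algebra and $y$ is an element of the band, then $eye$ is idempotent, and so $ey=e$ or $ye=0$. The proof needs no formula for the idempotents, no induction, no radical and no modules.
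\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the algebra $\kk\cS$ of a \defn{left regular band of groups} (\defn{LRBG}) over a field $\kk$. Every element $s$ of a finite semigroup has exactly one idempotent among its positive powers, written $s^\omega$. A finite semigroup $\cS$ is a LRBG when
\begin{equation}\label{eq:lrbg}
  s^\omega s=s \qquad\text{and}\qquad sts^\omega=st \qquad\text{for all } s,t\in\cS.
\end{equation}
Such a semigroup has two kinds of building blocks:
\begin{enumerate}
  \item its set of idempotents $\cB=E(\cS)$, which is a \defn{left regular band} (\defn{LRB}), that is, a semigroup satisfying $x^2=x$ and $xyx=xy$;
  \item its maximal subgroups $G_x=\{s\in\cS : s^\omega=x\}$, for $x\in\cB$.
\end{enumerate}

\subsection*{Idempotent theory for LRBGs}
The representation theory of these semigroups goes back to Margolis and Steinberg \cite{MS}, who found the quiver of $\mathbb{C}\cS$. For the band algebra $\kk\cB$, Saliola \cite{Sal07} gave a recursion producing a complete system of primitive orthogonal idempotents (CSoPOI), indexed by the support lattice $\lat$ of $\cB$. The main theorem of Bastidas, Brauner and Saliola \cite[Theorem~1.1]{BBS}, stated there for $\kk=\mathbb{C}$, refines any such system to one for $\kk\cS$.

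\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:intro}
Let $\cS$ be a LRBG and $\kk$ a field. Suppose we are given
\begin{enumerate}
  \item a CSoPOI $\{e_X\}_{X\in\lat}$ for $\kk E(\cS)$, indexed by supports, and
  \item for every $X\in\lat$, an idempotent $x\in\cS$ of support $X$ and a CSoPOI $\{E_X^{(i)}\}_i$ for $\kk G_x$.
\end{enumerate}
Then the products $e_{(X,i)}=e_XE_X^{(i)}e_X$ are a CSoPOI for $\kk\cS$.
\end{theorem}

We know of two earlier proofs. Both begin from Saliola's recursion and from his lemma, proved by induction along that recursion, that $ye_X=0$ for $y\in\cB$ unless $\supp(y)\le X$ \cite{Sal07,Sal09}.
\begin{enumerate}
  \item \emph{The proof of Bastidas, Brauner and Saliola} \cite[\S\S3--4]{BBS} invokes the result of Aguiar and Mahajan \cite{AM} that every CSoPOI for $\kk\cB$ comes from the recursion. A further induction on $\lat$ gives a product rule for the $e_{(X,i)}$. For primitivity, it constructs a quotient of $\cS$ whose algebra is both a product of group algebras and the quotient of $\mathbb{C}\cS$ by its radical.
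  \item \emph{Steinberg's independent proof} \cite[Theorem~2.10]{Ste} is shorter and is the closest to ours. It works over any field, for the systems that the recursion produces from one chosen element of each support. It quotes Saliola's lemma from \cite[Theorem~4.2]{MSS}, extends the support map to $\cS$, and passes to the quotient by an ideal of $\cS$ to show that $e_X\kk\cS e_X\cong\kk G_x$ \cite[Proposition~2.8]{Ste}. It then obtains primitivity by identifying projective covers.
\end{enumerate}

We also go through Steinberg's isomorphism $e_X\kk\cS e_X\cong\kk G_x$. Our contribution is to derive it from the hypothesis that $e_X$ is primitive, rather than from a construction of $e_X$. Primitivity says that $e_X\kk\cB e_X$ contains no idempotents besides $0$ and $e_X$, while the identity $xyx=xy$ makes $e_Xye_X$ idempotent for every $y\in\cB$. This remark replaces the recursion, the inductions and the classification of systems for $\kk\cB$. No outside result is used. The argument for Theorem~\ref{thm:intro} consists of Lemmas~\ref{lem:rho} and~\ref{lem:key} and Proposition~\ref{prop:corner}, each a few lines long.

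\subsection*{Connections to the Mantaci--Reutenauer algebra}
Hsiao \cite{Hsiao} realized the opposite of the Mantaci--Reutenauer algebra as the invariant subalgebra of a LRBG algebra. For this reason \cite{BBS} also constructs a CSoPOI for $(\mathbb{C}\cS)^W$, when a finite group $W$ acts on $\cS$ and the groups $G_x$ are abelian. Our argument yields this as well, over any field and for arbitrary $G_x$ (Theorem~\ref{thm:invariant}). We do not revisit the closed formulas that \cite{BBS} computes for Hsiao's semigroup.

\subsection*{Summary of the remainder of the paper}
\begin{itemize}
  \item Section~\ref{sec:background} recalls supports and the retraction of $\kk\cS$ onto $\kk G_x$.
  \item Section~\ref{sec:idempotents} proves Theorem~\ref{thm:intro}, and checks that every CSoPOI for $\kk\cB$ can be indexed by supports in exactly one way.
  \item Section~\ref{sec:symmetry} treats invariant subalgebras. It is not needed for Theorem~\ref{thm:intro}.
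\end{itemize}

\section{Background on Left Regular Bands of Groups}\label{sec:background}

\subsection{Semigroup algebras}
Fix a field $\kk$ and a LRBG $\cS$, and put $\cB=E(\cS)$. We identify $\cS$ with the standard basis of $\kk\cS$. Applying \eqref{eq:lrbg} to an idempotent and extending linearly gives
\begin{equation}\label{eq:absorb}
  yay=ya \qquad\text{for all } y\in\cB \text{ and } a\in\kk\cS.
\end{equation}
In particular $(xy)^2=(xyx)y=xy$ for $x,y\in\cB$, so $\cB$ is a subsemigroup and $\kk\cB$ is a subalgebra. We assume that $\kk\cB$ has an identity $1$, as it must if it is to have a complete system; this is automatic when $\cS$ is a monoid. Since $s^\omega s=s=ss^\omega$, the element $1$ is also the identity of $\kk\cS$.

An idempotent is \defn{primitive} if it is nonzero and is not the sum of two nonzero orthogonal idempotents. A \defn{CSoPOI} is a family of pairwise orthogonal primitive idempotents whose sum is the identity.

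\subsection{Support lattice and support map}
The relation ``$xy=x$'' on $\cB$ is reflexive and transitive. The associated poset is the \defn{support lattice} $\lat$ (a semilattice, if $\cS$ is not a monoid), and the quotient map $\supp\colon\cB\to\lat$ is the \defn{support map}. Thus
\[
  \supp(y)\le\supp(x) \qquad\text{if and only if}\qquad xy=x.
\]

\subsection{Retraction onto a maximal subgroup}
For $x\in\cB$, let $\rho_x\colon\kk\cS\to\kk G_x$ be the linear map defined on $s\in\cS$ by
\[
  \rho_x(s)=\begin{cases} xs & \text{if } xs\in G_x,\\ 0 & \text{otherwise.}\end{cases}
\]
This map is standard; it is called $\varphi_x$ in \cite[\S2]{Ste}.

\begin{lemma}\label{lem:rho}
The set $G_x$ is a group with identity $x$, and $\rho_x$ is an algebra morphism that fixes $\kk G_x$ pointwise.
\end{lemma}

\begin{proof}
By \eqref{eq:absorb}, $x\cS$ is a monoid with identity $x$, and $s\mapsto xs$ is a semigroup morphism $\cS\to x\cS$. By \eqref{eq:lrbg}, this morphism fixes each element of $G_x$, so $G_x\subseteq x\cS$. An element of a finite monoid is a unit exactly when one of its positive powers is the identity, so $G_x$ is the group of units of $x\cS$. Finally, a product in a finite monoid is a unit exactly when both factors are, so sending the non-units to $0$ preserves products.
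\end{proof}

The only idempotent in $G_x$ is $x$. So for $y\in\cB$, the element $\rho_x(y)$ is $x$ if $xy=x$, and is $0$ otherwise. Writing $X=\supp(x)$, we get
\begin{equation}\label{eq:rhoB}
  \rho_x\Big(\sum_{y\in\cB}c_y\,y\Big)=\Big(\sum_{\supp(y)\le X}c_y\Big)\,x .
\end{equation}

\begin{definition}\label{def:indexed}
A CSoPOI $\{e_X\}_{X\in\lat}$ for $\kk\cB$ is \defn{indexed by supports} if $\rho_x(e_X)=x$ whenever $\supp(x)=X$.
\end{definition}

By \eqref{eq:rhoB}, this condition does not depend on the choice of $x$. It is the usual labelling convention, and it places no restriction on the system; see \S\ref{ss:indexing}.

\section{Idempotents for LRBG algebras}\label{sec:idempotents}

\subsection{Idempotents for LRB algebras}
We need just one property of primitive idempotents in $\kk\cB$. It is a form of Saliola's lemma \cite[Lemma~5.1]{Sal09}, with a proof that does not depend on how the idempotent was obtained. Idempotents $y$ satisfying \eqref{eq:absorb} are called semicentral in ring theory, where compressing them into a corner is a familiar device; compare \cite{BHKP}.

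\begin{lemma}\label{lem:key}
If $e$ is a primitive idempotent of $\kk\cB$ and $y\in\cB$, then $ey=e$ or $ye=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:absorb} we have $yey=ye$, so $(eye)^2=e(yey)e=eye$. Hence $eye$ and $e-eye$ are orthogonal idempotents of $\kk\cB$ with sum $e$, and one of them is zero. If $eye=e$, then $ey=e(yey)=eye=e$. If $eye=0$, then $ye=(ye)e=(yey)e=y(eye)=0$.
\end{proof}

\subsection{Idempotents for LRBG algebras}
We now come to the main result.

\begin{theorem}\label{thm:main}
Let $\{e_X\}_{X\in\lat}$ be a CSoPOI for $\kk\cB$, indexed by supports. For every $X\in\lat$, choose $x\in\cB$ of support $X$ and a CSoPOI $\{E_X^{(i)}\}_i$ for $\kk G_x$. Then the elements
\[
  e_{(X,i)}=e_XE_X^{(i)}e_X
\]
are a CSoPOI for $\kk\cS$.
\end{theorem}

The theorem follows from the next proposition, which extends \cite[Proposition~2.8(1)]{Ste} to all primitive idempotents of $\kk\cB$.

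\begin{prop}\label{prop:corner}
Let $e$ be a primitive idempotent of $\kk\cB$, and let $x\in\cB$ satisfy $\rho_x(e)=x$. Then $ex=e$, and
\[
  \kk G_x\longrightarrow e\,\kk\cS\,e,\qquad v\longmapsto eve,
\]
is an isomorphism of algebras whose inverse is the restriction of $\rho_x$.
\end{prop}

\begin{proof}
Write $\rho=\rho_x$. Since $\rho(xe)=x\neq0$, we have $xe\ne0$, and Lemma~\ref{lem:key} gives $ex=e$. We claim that
\begin{equation}\label{eq:ese}
  ese=e\,\rho(s)\,e\qquad\text{for all } s\in\cS.
\end{equation}
If $\rho(s)=xs$, this follows from $ex=e$. Otherwise $\rho(s)=0$. Then $\rho(es^\omega)=0\neq\rho(e)$, so $es^\omega\ne e$, and Lemma~\ref{lem:key} gives $s^\omega e=0$. Therefore $se=ss^\omega e=0$, and both sides of \eqref{eq:ese} vanish.

By linearity, \eqref{eq:ese} shows that $e\,\rho(a)\,e=a$ for all $a\in e\,\kk\cS\,e$. In the other direction, $\rho(eve)=xvx=v$ for all $v\in\kk G_x$. So the two maps are mutually inverse, and $\rho$ is an algebra morphism by Lemma~\ref{lem:rho}.
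\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:corner}, for each $X$ the family $\{e_{(X,i)}\}_i$ is a CSoPOI for the algebra $A_X=e_X\kk\cS e_X$, whose identity is $e_X$. It remains to put these families together.

\smallskip\noindent\textbf{Orthogonal.}
If $X\neq Y$, then $A_XA_Y=0$, because $e_Xe_Y=0$.

\smallskip\noindent\textbf{Complete.}
We have $\sum_{X,i}e_{(X,i)}=\sum_Xe_X=1$.

\smallskip\noindent\textbf{Primitive.}
Suppose $e_{(X,i)}=f_1+f_2$ with $f_1,f_2$ orthogonal idempotents of $\kk\cS$. Then each $f_j=e_{(X,i)}f_je_{(X,i)}$ lies in $A_X$, where $e_{(X,i)}$ is primitive. So one of them is zero.
\end{proof}

\begin{example}
Take the monoid $\cS=\{1,s,y,z\}$ from \cite[Appendix~A]{BBS}, in which $s^2=1$, $sy=z$, $sz=y$, and $yt=y$, $zt=z$ for all $t$. Here $\cB=\{1,y,z\}$, and $\{y,\,1-y\}$ is a CSoPOI for $\kk\cB$. The idempotent $e=1-y$ is indexed by the support of $1$, and $G_1=\{1,s\}$. Although $e$ does not commute with $s$, the element $ese=s-z$ has square $e$, as Proposition~\ref{prop:corner} predicts. If $\operatorname{char}\kk\neq2$, the resulting CSoPOI for $\kk\cS$ is
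\[
  y,\qquad \tfrac12(1-y+s-z),\qquad \tfrac12(1-y-s+z).
\]
\end{example}

\subsection{Indexing by supports}\label{ss:indexing}
Definition~\ref{def:indexed} agrees with the labelling in \cite{BBS}. There,
\[
  e_X=u_X-\sum_{Y>X}u_Xe_Y,
\]
where $u_X$ is a linear combination of elements of support $X$ whose coefficients sum to $1$. Let $\supp(x)=X$. By \eqref{eq:rhoB}, $\rho_x(u_X)=x$ and $\rho_x(u_Y)=0$ for $Y>X$. Since $e_Y\in u_Y\kk\cB$, it follows that $\rho_x(e_X)=x$.

So that Theorem~\ref{thm:main} covers every system without an appeal to their classification, we also verify the following known fact directly.

\begin{lemma}\label{lem:indexing}
Every CSoPOI for $\kk\cB$ can be indexed by supports in exactly one way.
\end{lemma}

\begin{proof}
Let $\supp(x)=X$. By \eqref{eq:rhoB}, $\rho_x$ maps $\kk\cB$ onto the field $\kk x$. It therefore sends one member of the system to $x$ and the others to $0$. That member must be $e_X$, and we show that $X\mapsto e_X$ is a bijection from $\lat$ to the system.

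Suppose $e_X=e_Y=e$, and let $\supp(y)=Y$. Then $ey=e$ by Proposition~\ref{prop:corner}. Applying $\rho_x$ gives $\rho_x(y)=x$, that is, $Y\le X$. By symmetry, $X=Y$.

Now let $e=\sum_yc_y\,y$ be any member of the system. Since $e^2\ne0$, some $x\in\cB$ has $xe\neq0$; choose one whose support $X$ is maximal. If $xy\neq x$, then $\supp(xy)>X$, so $xye=0$. Hence
\[
  0\neq xe=xe\cdot e=\sum_yc_y\,xye=\rho_x(e)\,e .
\]
Thus $\rho_x(e)\ne0$, and $e=e_X$.
\end{proof}

\section{LRBGs with symmetry}\label{sec:symmetry}

Let a finite group $W$ act on $\cS$ by automorphisms, and hence on $\kk\cS$ and on the poset $\lat$. Let $\{e_X\}_{X\in\lat}$ be a CSoPOI for $\kk\cB$, indexed by supports, such that $w\cdot e_X=e_{w\cdot X}$ for all $w$ and $X$. The stabilizer $W_X$ of $X$ acts on $A_X=e_X\kk\cS e_X$. For $\supp(x)=X$, Proposition~\ref{prop:corner} transports this to an action on $\kk G_x$, in which $w$ acts by $v\mapsto\rho_x(w\cdot v)$.

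\begin{theorem}\label{thm:invariant}
From each $W$-orbit in $\lat$ choose an element $X$. For each chosen $X$, choose $x\in\cB$ of support $X$ and a CSoPOI $\{F_X^{(j)}\}_j$ for $(\kk G_x)^{W_X}$. Then the elements
\[
  \sum_{w\in W/W_X}w\cdot\big(e_XF_X^{(j)}e_X\big)
\]
are a CSoPOI for the invariant subalgebra $(\kk\cS)^W$.
\end{theorem}

\begin{proof}
First, $e_Y\kk\cS e_Z=0$ whenever $Y\not\le Z$. Indeed, let $y$ and $z$ have supports $Y$ and $Z$. Then $\rho_z(e_Zy)=0$, so $e_Zy\neq e_Z$, and $ye_Z=0$ by Lemma~\ref{lem:key}. Since $e_Yy=e_Y$, \eqref{eq:absorb} gives $e_Yae_Z=e_Yyaye_Z=0$ for all $a\in\kk\cS$.

Let $f$ be the sum of the $e_Y$ over the orbit of $X$. Distinct elements of an orbit in a finite poset are incomparable. So $f\,\kk\cS f$ is the direct product of the algebras $A_Y$ for $Y$ in this orbit, and $W$ permutes the factors transitively. It follows that $a\mapsto\sum_{w\in W/W_X}w\cdot a$ is an isomorphism from $A_X^{W_X}\cong(\kk G_x)^{W_X}$ onto $(f\,\kk\cS f)^W=f(\kk\cS)^Wf$. As the orbit varies, the elements $f$ are orthogonal idempotents of $(\kk\cS)^W$ with sum $1$, and we conclude as in the proof of Theorem~\ref{thm:main}.
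\end{proof}

\begin{remark}
If $\kk=\mathbb{C}$ and $G_x$ is abelian, then $W_X$ permutes the isotypic projectors of $G_x$, and the $F_X^{(j)}$ are their orbit sums. This gives the system of \cite[Theorem~5.5]{BBS}, from which that paper derives its idempotents for the Mantaci--Reutenauer algebra. When $\cS$ is a LRB, the spaces $f\,\kk\cS f'$ attached to pairs of orbits are studied in detail by Commins and Steinberg \cite{CS}.
\end{remark}

\end{document}
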